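# Efficient quantum parallel repetition beyond three messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bostanci, Qian, Spooner and Yuen showed that $k$-fold parallel repetition takes the soundness error of a 3-message quantum protocol from $\delta$ to $\delta^k+\mathrm{negl}$. We prove the same tight bound when the three messages are preceded by any polynomial number of public-coin rounds. For threshold verifiers we obtain the optimal Chernoff exponent, both for public-coin arguments against quantum provers and for 3-message quantum protocols. Finally, we prove exponential decay, at a rate independent of the number of rounds, for every quantum protocol whose verifier does not read its private memory before the verdict. These results answer three questions of Huang and Kalai.

## 1 Introduction

Does winning $k$ copies of a security game become exponentially harder as $k$ grows? When security holds only against efficient adversaries, the answer depends on the game. For classical protocols it is yes with three messages [BIN97, CHS05] and yes with public coins [HPWP10, CL10, CP15], but no in general [BIN97].

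For quantum protocols, Bostanci, Qian, Spooner and Yuen [BQSY24] proved a tight theorem for three messages. We extend it to protocols of the following form:

- *Public prefix.* The parties run polynomially many public-coin rounds with classical messages.
- *Quantum suffix.* They then run an arbitrary 3-message quantum protocol, which may depend on the transcript of the prefix.

**Theorem 1.1** (Many-round parallel repetition, informal). *If such a protocol $\pi$ has soundness error $\delta$ against efficient quantum adversaries, then $\pi^{\otimes k}$ has soundness error $\delta^k+\mathrm{negl}$.*

An empty prefix gives the main theorem of [BQSY24]. An empty suffix gives a tight theorem for public-coin arguments against quantum provers. The best previous bound for those was $2^{-\Omega((1-\delta)^2k/m^2)}$ for $m$ messages [HK25]. Our reduction is uniform and black-box: it uses only the adversary's unitaries, their inverses, and copies of its initial state.

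**On tightness.** Independent attacks on the copies achieve $\delta^k$. The suffix cannot be lengthened to four messages, under the assumption used in the counterexample of [BQSY24].

### 1.1 Threshold verifiers

Protocols with imperfect completeness call for a verifier that accepts when at least $\gamma k$ copies do. Write $\mathrm{KL}$ for binary relative entropy.

**Theorem 1.2** (Threshold repetition, informal). *For $\gamma\ge\delta$, the threshold repetition of $\pi$ has soundness error $e^{-k\,\mathrm{KL}(\gamma\|\delta)}+\mathrm{negl}$ in each of these cases:*

- *$\pi$ is public-coin, with polynomially many rounds;*
- *$\pi$ is a 3-message quantum protocol, and adversaries may have quantum advice.*

Independent attacks match this up to a factor $k+1$. In the second case the exact binomial tail is not a valid bound, because quantum adversaries can hedge between copies [MW12].

### 1.2 Quantum messages in every round

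Call a verifier *write-only* if it computes each challenge from the latest message and the public classical transcript alone. It may store anything in private quantum memory, but reads that memory only for the verdict. Examples include:

- every 3-message protocol;
- public-coin protocols in which all the prover's messages are quantum;
- verifiers that send halves of EPR pairs;
- protocols that are public-coin except for the first round.

**Theorem 1.3** (Write-only verifiers, informal). *For a write-only verifier with polynomially many rounds, $\pi^{\otimes k}$ has soundness error $e^{-(1-\delta)k/8}+\mathrm{negl}$. The threshold repetition has soundness error $3e^{-(\gamma-\delta)^2k/12}+\mathrm{negl}$.*

The verifier in the 4-message counterexample reads its memory just once before the verdict, to open a commitment. So even one such read can defeat parallel repetition. Theorem 1.3 does not reach $\delta^k$, and we leave its optimal rate open.

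### 1.3 Related works

Huang and Kalai [HK25] treat classical verifiers and quantum provers, with thresholds, for protocols that are public-coin except possibly in the last round. Their reduction depends on the size of the prover's memory. They ask for a black-box proof, for a round-independent bound like that of Chung and Pass [CP15], and for a theorem on protocols that are public-coin except in the first round. Theorems 1.1–1.3 answer these questions.

Brakerski, Huang, Kalai and Spooner [BHKS26] obtain the exact binomial bound for classical private-coin verifiers, after compiling the protocol with homomorphic encryption. Our theorems leave the protocol unchanged and need no assumption. Write-only verifiers are a quantum counterpart of the simulatable verifiers of [HPWP10, CL10].

We build on several known ideas. The accounting by relative entropy follows [CP15]. Complex interpolation with a random imaginary power comes from the theory of recovery maps [JRSWW18, SBT17]. Conditioning coherently and then inserting a real challenge appears in [LMS22, BHKS26]. Our treatment of the last three messages uses the ordering of copies from [CHS05] and the linear amplification of [BQSY24]. Related operator-entropy arguments occur in recent work on entangled games (see [Jai26] and its references), where efficiency plays no role.

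## 2 Technical overview

### 2.1 Many rounds

Write the repeated execution as a sequence of isometries $U_1,\dots,U_N$, each a step of the adversary or of one verifier. Let $E_m$ be the operator giving the probability of eventual success after step $m$, and let $\varepsilon$ be the overall success probability. The execution conditioned on success is generated by the isometries $E_m^{1/2}U_mE_{m-1}^{-1/2}$, a quantum form of Doob's transform.

**First attempt.** The reduction applies these isometries at the steps it simulates, and lets the external verifier apply plain $U_m$ at its own steps. Classically, the chain rule shows that the deviations cost $\log(1/\varepsilon)$ in total over the $k$ choices of external copy. Quantumly, the $E_m$ do not commute, and a hybrid argument loses a factor depending on the number of rounds.

**Solution: interpolation.** We join the conditioned execution ($z=0$) to the reduction ($z=1$) by an analytic family of vectors. The whole line $\operatorname{Re}z=1$ consists of efficient reductions, and the whole line $\operatorname{Re}z=0$ consists of unit vectors. Hirschman's three-lines lemma then bounds the performance of a random reduction on the first line by a derivative at $z=0$. This derivative is a sum of increments of $\langle E_m\log E_m\rangle$, and these telescope exactly.

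### 2.2 The last three messages

The method above needs $E_m$ to avoid the external verifier's private memory. For a tight bound we therefore handle the suffix separately.

The argument of [BQSY24] searches for one good copy, but after the prefix our copy is already fixed. We instead give a strategy for every copy, such that the product of their success probabilities is at least the probability of winning all copies. We measure levels $x_k,\dots,x_0$, and copy $i$ wins with probability about $x_i/x_{i-1}$.

The difficulty is that measuring $x_{i-1}$ has two purposes. The strategy for copy $i$ needs an upper bound on the level, while the remaining strategies need a state attaining it. A difference of resolvents gives one measurement with two implementations, one for each purpose.

## 3 Preliminaries

### 3.1 Operator and entropy inequalities

All spaces are finite-dimensional and logarithms are natural. We write $x_+=\max(x,0)$. For Hermitian $G$, the notation $\{G\ge x\}$ means the corresponding spectral subspace.

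On positive definite operators, inversion reverses order and $\log$ preserves it. For a POVM $\{\Lambda_o\}$ and numbers $c_o>0$, the operator Jensen inequality [HP03] gives
$$\log\sum_o c_o\Lambda_o\succeq\sum_o(\log c_o)\Lambda_o. \tag{1}$$

Binary relative entropy is jointly convex and satisfies
$$\mathrm{KL}(q\|s)=\sup_{\lambda\in\mathbb R}\{\lambda q-\log(1-s+se^\lambda)\}\ge 2(q-s)^2,$$
$$\sqrt{qs}+\sqrt{(1-q)(1-s)}\ge e^{-\mathrm{KL}(q\|s)/2}.$$

Let $\beta$ be the probability density $\beta(t)=\frac{\pi}{2(\cosh\pi t+1)}$ on $\mathbb R$.

**Fact 3.1.** *Let $f$ be entire and bounded on $0\le\operatorname{Re}z\le1$. If $f(0)=1$ and $|f(it)|\le1$ for all real $t$, then*
$$2\operatorname{Re}f'(0)\le\log\int\beta(t)\,|f(1+it)|^2\,dt .$$

*Proof.* For $0<\theta<1$, Hirschman's lemma [JRSWW18, Lemma A.1] gives
$$\log|f(\theta)|\le\theta\int\beta_\theta(t)\log|f(1+it)|\,dt,\qquad \beta_\theta(t)=\frac{\sin\pi\theta}{2\theta(\cosh\pi t+\cos\pi\theta)} .$$
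Each $\beta_\theta$ is a probability density, so Jensen's inequality gives $\frac2\theta\log|f(\theta)|\le\log\int\beta_\theta(t)|f(1+it)|^2dt$. Now let $\theta\to0$. The densities converge to $\beta$ pointwise, hence in $L^1$. ∎

### 3.2 Efficient operators

An operator $X$ is *efficient* if there is a polynomially bounded $\alpha$ with the following property. For every $\zeta>0$ we can construct a circuit $Q$, of size polynomial also in $1/\zeta$, with $\|X-\alpha\langle0|Q|0\rangle\|\le\zeta$. Here the zeros are on ancillas.

**Fact 3.2** ([GSLW19], Lemmas 52–53 and Theorems 30 and 56 of the full version).

1. *Adjoints and products of efficient operators are efficient. So are linear combinations with polynomially many terms and polynomially bounded coefficients.*
2. *Let $X$ be efficient and Hermitian, and let $f$ be efficiently computable on an interval containing its spectrum. If $|f|\le c$ and $|f(x)-f(y)|\le c|x-y|^{1/2}$ there, for a polynomially bounded $c$, then $f(X)$ is efficient.*
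3. *An efficient contraction can be implemented with $\alpha=1$.*

Item 2 combines the singular value transformation with Jackson's theorem on polynomial approximation. Item 3 is uniform singular value amplification. It lets us apply an efficient isometry or instrument to any input, with any inverse-polynomial error. To apply a contraction, we abort unless the ancillas return to zero.

We nest these rules only to constant depth. The resulting circuits act on the data only through the circuits they are built from.

### 3.3 Quantum interactive protocols

In round $j\le r$ the adversary sends a register $\mathsf M_j$ and the verifier replies. The adversary then sends $\mathsf M_{r+1}$, and the verifier outputs a verdict. Messages may be empty. A 3-message protocol has $r=1$.

**Definition 3.3.** A verifier is *write-only* if it has the following form.

- In round $j\le r$ it applies a polynomial-size isometric circuit $\mathsf M_j\to\mathsf T_j\mathsf R_j\mathsf W_j$, controlled on $\mathsf T_{<j}$. It measures $\mathsf T_j$ in the standard basis, announces the result, sends $\mathsf R_j$, and keeps $\mathsf W_j$.
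- In its *verdict step* it applies a polynomial-size isometric circuit to $\mathsf M_{r+1}\mathsf W_1\cdots\mathsf W_r$, controlled on $\mathsf T_{\le r}$, and measures one output bit.

Round $j$ is *public* if $\mathsf W_j$ is trivial.

A classical public-coin round is public, with $\mathsf T_j$ holding the prover's message and the new coins.

A protocol has *soundness error* $\delta$ if every polynomial-time quantum adversary is accepted with probability at most $\delta+\mathrm{negl}(n)$, where $n$ is the security parameter. Unless stated otherwise, our results hold both for uniform adversaries and for adversaries with quantum advice. Both $r$ and $k$ are polynomial in $n$.

We purify the $k$-fold execution, so it starts from a unit vector $\psi$ and consists of isometries $U_m$. Each is a step of the adversary or one step of one copy of the verifier. Within a round, the copies act in a fixed order. The $\mathsf T$ registers are left unmeasured, which changes nothing because later steps use them only as controls. Superscripts denote copies, and $\Pi_i$ is the projector onto acceptance by copy $i$.

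Throughout, $\varepsilon$ is the adversary's success probability. The reduction receives a lower bound $\nu\le\varepsilon$ and an accuracy $\eta$. "Polynomial" allows dependence on $n$, $1/\nu$ and $1/\eta$.

An efficient operator is *$i$-accessible* if its circuits avoid the existing private registers of copy $i$ and use the existing $\mathsf T^i$ registers only as controls. A reduction that plays copy $i$ against an external verifier can run such circuits. Fact 3.2 preserves accessibility.

## 4 Embedding a verifier in a many-round execution

Let $U_m:\mathcal H_{m-1}\to\mathcal H_m$ be isometries for $m\in[N]$, let $\psi\in\mathcal H_0$ be a unit vector, and let $F$ be positive definite on $\mathcal H_N$. Define
$$\psi_m=U_m\cdots U_1\psi,\qquad E_N=F,\qquad E_{m-1}=U_m^\dagger E_mU_m,$$
$$p=\langle\psi|E_0|\psi\rangle,\qquad \Psi=p^{-1/2}F^{1/2}\psi_N,$$
$$h_m=\langle\psi_m|E_m\log E_m|\psi_m\rangle,\qquad d_m=(h_m-h_{m-1})/p .$$
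For $I\subseteq[N]$ and $z\in\mathbb C$, set
$$g_I(z)=p^{-1/2}F^{1/2}U_N(z)\cdots U_1(z)\psi,\qquad
U_m(z)=\begin{cases}E_m^{-z/2}U_mE_{m-1}^{z/2}&m\in I,\\ U_m&m\notin I.\end{cases}$$
Finally, let $\rho_I=\int\beta(t)\,|g_I(1+it)\rangle\langle g_I(1+it)|\,dt$.

**Lemma 4.1.** *The operator $\rho_I$ is a state. For every positive definite $\omega$,*
$$\log\operatorname{Tr}(\omega\rho_I)\ \ge\ \langle\Psi|\log\omega|\Psi\rangle-\sum_{m\in I}d_m. \tag{2}$$
*Moreover, every $d_m$ is nonnegative, and*
$$\sum_{m=1}^N d_m\le\langle\Psi|\log F|\Psi\rangle-\log p. \tag{3}$$

*Proof.* For $\operatorname{Re}z\in\{0,1\}$ and every vector $v$, we claim that
$$\|E_m^{1/2}U_m(z)v\|=\|E_{m-1}^{1/2}v\| .$$
For $m\notin I$ this is the definition of $E_{m-1}$. For $m\in I$ and $\operatorname{Re}z=0$ it follows from the same identity, since imaginary powers of an operator are unitary and commute with it. For $m\in I$ and $\operatorname{Re}z=1$, the left side equals $\|U_mE_{m-1}^{z/2}v\|$, and $U_m$ is an isometry. Iterating gives $\|g_I(z)\|=1$ on both lines, so $\rho_I$ is a state.

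Let $f(z)=\langle\Psi|\omega^{z/2}|g_I(z)\rangle$. This function is entire and bounded on the strip. It satisfies $f(0)=1$, $|f(it)|\le1$, and
$$|f(1+it)|^2\le\langle g_I(1+it)|\omega|g_I(1+it)\rangle .$$
For $m\in I$ we have $2U_m'(0)=U_m\log E_{m-1}-(\log E_m)U_m$. Therefore
$$2\langle\Psi|g_I'(0)\rangle=\frac2p\sum_{m\in I}\langle\psi_m|E_mU_m'(0)|\psi_{m-1}\rangle=\frac1p\sum_{m\in I}(h_{m-1}-h_m).$$
Thus $2f'(0)$ is the right side of (2), and Fact 3.1 proves (2).

Taking $I=\{m\}$ and $\omega$ the identity in (2) shows $d_m\ge0$. The sum in (3) telescopes to $(h_N-h_0)/p$. Here $h_N/p=\langle\Psi|\log F|\Psi\rangle$, and $h_0\ge p\log p$ by convexity of $x\log x$. ∎

Now let $U_1,\dots,U_N$ be an initial segment of a $k$-fold execution. Suppose $a\preceq F\preceq1$ for an inverse polynomial $a$. Let $I_i=\{m_1<\dots<m_J\}$ be the steps of copy $i$, and put
$$\rho_i=\rho_{I_i},\qquad \Delta_i=\sum_{m\in I_i}d_m .$$
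The sets $I_i$ are disjoint, so (3) also bounds $\sum_i\Delta_i$.

> **Algorithm 1: $\mathsf{Embed}_i$.**
> 1. Sample $t\sim\beta$ once and set $z=1+it$.
> 2. Apply the contraction $E_{m_1-1}^{z/2}U_{m_1-1}\cdots U_1$ to fresh copies of $\psi$ until it succeeds.
> 3. For $j=1,\dots,J$, send the current message of copy $i$ to the external verifier, which performs $U_{m_j}$. Then apply
> $$S_j=\begin{cases}E_{m_{j+1}-1}^{z/2}\,U_{m_{j+1}-1}\cdots U_{m_j+1}\,E_{m_j}^{-z/2}&j<J,\\[2pt] F^{1/2}\,U_N\cdots U_{m_J+1}\,E_{m_J}^{-z/2}&j=J.\end{cases}$$
>
> If $J=0$, only postselect $F^{1/2}\psi_N$ as in step 2.

**Lemma 4.2.** *If the operators $E_m$ it uses are $i$-accessible, $\mathsf{Embed}_i$ can be run in polynomial time. The joint state it produces with the external verifier is within trace distance $\eta$ of $\rho_i$, up to measuring $\mathsf T^i$.*

*Proof.* Multiplying out the operators gives exactly $g_{I_i}(z)$. Step 2 succeeds on each attempt with probability $p\ge a$, so polynomially many copies of $\psi$ suffice. Since $\operatorname{Re}z=1$, we have
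$$S_j^\dagger S_j=E_{m_j}^{-\bar z/2}E_{m_j}E_{m_j}^{-z/2}=1 .$$
So each $S_j$ is an isometry. The spectra of the $E_m$ lie in $[a,1]$, so Fact 3.2 implements each $S_j$ accessibly for polynomially bounded $t$. The $S_j$ run one after another, so their costs and errors add.

Finally, $\beta$ has exponential tails and $g_{I_i}(1+it)$ is $O(N\log(1/a))$-Lipschitz in $t$. We may therefore truncate and discretize $t$. ∎

We will use the following special case twice. Let $P$ be the distribution of the verdict vector $w\in\{0,1\}^k$. Given an efficiently computable weight $\varphi:\{0,1\}^k\to[a,1]$, define
$$p=\mathbb E_P\,\varphi,\qquad Q(w)=\varphi(w)P(w)/p,\qquad q_i=Q(w_i=1).$$

**Corollary 4.3.** *Let the verifier be write-only. There are numbers $s_1,\dots,s_k\in[0,1]$ with*
$$\sum_i\mathrm{KL}(q_i\|s_i)\le\log(1/p)$$
*and the following property. If all rounds are public, or if $\varphi$ does not depend on $w_i$, then $\mathsf{Embed}_i$ runs in polynomial time and is accepted with probability at least $s_i-\eta$.*

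*Proof.* Use the entire execution, with $F=\varphi(w)$ and $s_i=\operatorname{Tr}(\Pi_i\rho_i)$. Taking $\omega=e^{\lambda\Pi_i}$ in (2) gives
$$\lambda q_i-\log(1-s_i+s_ie^\lambda)\le\Delta_i$$
for every $\lambda$. Hence $\mathrm{KL}(q_i\|s_i)\le\Delta_i$. Now apply (3) and $F\preceq1$.

The last isometry $S_J$ follows the verdict step of copy $i$ and uses that verdict only as a control. Omitting it does not change the acceptance probability.

Every other $E_m$ that is needed has a circuit that simulates the remaining execution on fresh ancillas, applies $F$, and uncomputes. The only step that could read an existing $\mathsf W^i$ register is the verdict step of copy $i$. If all rounds are public, there is no such register. If $\varphi$ ignores $w_i$, that step cancels against its adjoint and can be left out. In both cases $E_m$ is $i$-accessible, and Lemma 4.2 applies. ∎

## 5 Tight parallel repetition of many-round protocols

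**Theorem 5.1.** *Let $\pi$ be write-only with rounds $1,\dots,r-1$ public. There is a polynomial-time black-box reduction that turns an adversary accepted by $\pi^{\otimes k}$ with probability $\varepsilon$ into one accepted by $\pi$ with probability at least $\varepsilon^{1/k}-\eta$.*

*In particular, if $\pi$ has soundness error $\delta$, then $\pi^{\otimes k}$ has soundness error $\delta^k$.*

The *prefix* of the execution ends when the adversary has produced all the registers $\mathsf M_r^i$. We absorb copies of $\mathsf T_r$ into $\mathsf R_r$ and $\mathsf W_r$, and the ancillas of the verdict step into $\mathsf W_r$. Then $\Pi_i$ is a projector on $\mathsf M_{r+1}^i\mathsf W_r^i$, controlled on $\mathsf T^i$.

Let $\mathcal B_k$ be the space at the end of the prefix. Let $C_i:\mathcal B_i\to\mathcal B_{i-1}$ be round $r$ of copy $i$, performed in the order $i=k,\dots,1$. Let $U$ be the adversary's last step. Define
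$$A_i=\Pi_1\cdots\Pi_i\,U\,C_1\cdots C_i,\qquad G_i=A_i^\dagger A_i .$$
Then $G_0=1$, and $G_k$ is the operator for winning all copies. Since $A_i=\Pi_iA_{i-1}C_i$,
$$G_i\preceq C_i^\dagger G_{i-1}C_i. \tag{4}$$
Both $A_{i-1}$ and $G_{i-1}$ act trivially on $\mathsf W_r^i$.

Fix a polynomially bounded integer $1/b\ge3k$, and set
$$a=\sigma=b^2,\qquad \mu=b^{14}.$$
A *level* is an integer multiple of $\sigma$.

### 5.1 One measurement with two implementations

Fix $i$ and a level $x\in[\sigma,1-\sigma]$. For levels $y$, define an operator on $\mathcal B_i$ by
$$D_y=\mu+(x-G_i)_++C_i^\dagger(G_{i-1}-y)_+C_i .$$
For $y\in\{x-\sigma,x,\dots,1-\sigma\}$, write $y'=y+\sigma$ and define
$$\Lambda_y=\mu\,(D_{y'}^{-1}-D_y^{-1}),\qquad
Y_y=\big[(G_{i-1}-y)_+-(G_{i-1}-y')_+\big]^{1/2}C_i,$$
$$K_y=\sqrt\mu\,\big(1+Y_yD_{y'}^{-1}Y_y^\dagger\big)^{-1/2}\,Y_yD_{y'}^{-1},\qquad
L_y=A_{i-1}\max(G_{i-1},y')^{-1/2}.$$
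All of these are efficient by Fact 3.2, and $L_y$ is a contraction that acts trivially on $\mathsf W^i_r$.

**Claim 5.2.**

1. *$K_y^\dagger K_y=\Lambda_y$, and the range of $K_y$ lies in $\{G_{i-1}\ge y\}$.*
2. *$\sum_y\Lambda_y\preceq1$. For a unit vector $u\in\{G_i\ge x\}$, we have $\sum_y\langle u|\Lambda_y|u\rangle\ge1-\mu/\sigma$.*
3. *For every unit vector $u$,*
$$\sum_y\big\|\Pi_iL_yC_i\Lambda_y^{1/2}u\big\|^2\ \ge\ \sum_y\frac{x}{y+\sigma}\langle u|\Lambda_y|u\rangle-a .$$

*Proof.* (1) We have $D_y=D_{y'}+Y_y^\dagger Y_y$. The Woodbury identity gives
$$D_{y'}^{-1}-D_y^{-1}=D_{y'}^{-1}Y_y^\dagger\big(1+Y_yD_{y'}^{-1}Y_y^\dagger\big)^{-1}Y_yD_{y'}^{-1},$$
which is the first assertion. The range of $Y_y$ lies in $\{G_{i-1}\ge y\}$. It is invariant under the Hermitian operator $1+Y_yD_{y'}^{-1}Y_y^\dagger$, hence under its inverse square root. This proves the second assertion.

(2) The sum telescopes to $\mu D_1^{-1}-\mu D_{x-\sigma}^{-1}$, which is at most $1$. Since $D_1=\mu+(x-G_i)_+$, we have $\mu D_1^{-1}u=u$ for $u\in\{G_i\ge x\}$. By (4),
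$$D_{x-\sigma}\succeq(x-G_i)+C_i^\dagger G_{i-1}C_i-(x-\sigma)\succeq\sigma .$$
So $\mu D_{x-\sigma}^{-1}\preceq\mu/\sigma$.

(3) Let $v=\Lambda_y^{1/2}u$. From $\Lambda_y\preceq\mu D_{y'}^{-1}$ we get
$$\|D_{y'}^{1/2}\Lambda_y^{1/2}\|^2=\|D_{y'}^{1/2}\Lambda_yD_{y'}^{1/2}\|\le\mu .$$
Thus $\langle v|D_{y'}|v\rangle\le\mu$, and each summand of $D_{y'}$ has expectation at most $\mu$ in $v$. The summand $(x-G_i)_+$ gives
$$\|\Pi_iA_{i-1}C_iv\|^2=\langle v|G_i|v\rangle\ge x\|v\|^2-\mu .$$
The last summand, with the scalar inequality $(\sqrt s-\sqrt{y'})_+^2\le(s-y')_+$, gives
$$\big\|(A_{i-1}-\sqrt{y'}L_y)C_iv\big\|^2\le\langle v|C_i^\dagger(G_{i-1}-y')_+C_i|v\rangle\le\mu .$$
By the triangle inequality and $\|\Pi_iA_{i-1}C_iv\|\le1$,
$$y'\,\|\Pi_iL_yC_iv\|^2\ge x\|v\|^2-3\sqrt\mu .$$
There are at most $1/\sigma$ values of $y$, and $y'\ge\sigma$ for each. The total error is at most $3\sqrt\mu/\sigma^2=3b^3\le a$. ∎

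So $\{K_y\}$ and $\{\Lambda_y^{1/2}\}$ are two instruments with the same outcome statistics. We complete both with an abort outcome.

### 5.2 Finishing strategies

For levels $x\in[-\sigma,1-\sigma]$, let $\chi_x$ be the piecewise linear function supported on $[x,x+2\sigma]$ with peak $\chi_x(x+\sigma)=1$. These functions sum to $1$ on $[0,1]$.

> **Algorithm 2: $\mathsf{Finish}_i$.** The input is a state on $\mathcal B_k$.
> 1. Apply the instrument $\{\chi_x(G_k)^{1/2}\}$ and call the outcome $x_k$. Abort if $x_k<b$.
> 2. For $l=k,\dots,i+1$, apply $\{K_y\}$ for the pair $(l,x_l)$ and set $x_{l-1}=y$.
> 3. Apply $\{\Lambda_y^{1/2}\}$ for the pair $(i,x_i)$, obtaining $y$.
> 4. Send $\mathsf M_r^i$ to the external verifier, which applies $C_i$.
> 5. Apply $L_y$ and send $\mathsf M_{r+1}^i$.

Levels fall by at most $\sigma$ per stage, so they stay at least $b-k\sigma\ge b/2$. Before step 4, the external verifier has no private register. Afterwards, only $L_y$ is applied. Thus the algorithm is a valid polynomial-time strategy.

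Let $V_i$ be the acceptance operator on $\mathcal B_k$ of its exact version, counting aborts as losses. Put $F=a+(1-a)G_k$.

**Lemma 5.3.** *Let $u\in\mathcal B_k$ be a unit vector with weight $\tau$ on $\{G_k\le2b\}$. Then*
$$\sum_{i=1}^k\langle u|\log(V_i+2a)|u\rangle\ \ge\ \langle u|\log F|u\rangle-(2k+3)b-2k\log(1/b)\,(\tau+kb^{12}).$$

*Proof.* Consider the experiment that runs step 1 and then step 2 for all $l=k,\dots,1$. Let $\{\Gamma_o\}$ be the POVM of its complete record $o$. Define $R_i(o)=x_i/(x_{i-1}+\sigma)$ if the experiment never aborts, and $R_i(o)=0$ otherwise.

This experiment agrees with $\mathsf{Finish}_i$ before stage $i$, and has the same outcome statistics at stage $i$. Applying Claim 5.2(3) after each history gives
$$V_i+2a\succeq\sum_o(R_i(o)+a)\,\Gamma_o .$$
By monotonicity of $\log$ and (1), the left side of the lemma is at least $\mathbb E\sum_i\log(R_i+a)$, where the experiment is run on $u$.

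Let $\ell=\log x_k$ if $x_k\ge b$, and $\ell=0$ otherwise. If there is no abort, then $x_0\le1$ gives
$$\prod_iR_i=\frac{x_k}{x_0}\prod_i\Big(1+\frac{\sigma}{x_{i-1}}\Big)^{-1}\ge x_k\,e^{-2kb}.$$
Since $\ell\le0$, in every case
$$\sum_i\log(R_i+a)\ge\ell-2kb-k\log(1/a)\,\mathbf 1[\text{abort}]. \tag{5}$$

Step 1 commutes with $G_k$. We can therefore couple $x_k$ with an eigenvalue $s$ of $G_k$, drawn from its spectral distribution in $u$, so that $s\le x_k+2\sigma$. When $x_k\ge b$,
$$\log(a+(1-a)s)\le\log(x_k+3b^2)\le\ell+3b .$$
When $x_k<b$, the left side is at most $0=\ell$. Hence $\mathbb E\,\ell\ge\langle u|\log F|u\rangle-3b$.

If $x_k<b$ then $s\le2b$, so step 1 aborts with probability at most $\tau$. The input to stage $l$ lies in $\{G_l\ge x_l\}$, by the support of $\chi_x$ and Claim 5.2(1). By Claim 5.2(2), each stage aborts with probability at most $\mu/\sigma=b^{12}$. Taking expectations in (5) completes the proof. ∎

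### 5.3 Proof of Theorem 5.1

The reduction picks $i\in[k]$ uniformly. It runs $\mathsf{Embed}_i$ on the prefix with $F=a+(1-a)G_k$, and then runs $\mathsf{Finish}_i$. The prefix creates no private registers, so Lemma 4.2 applies. Up to implementation error, the reduction succeeds with probability
$$\bar s=\frac1k\sum_is_i,\qquad s_i=\operatorname{Tr}(V_i\rho_i).$$

Apply (2) with $\omega=V_i+2a$, sum over $i$, and use (3):
$$\sum_i\log(s_i+2a)\ \ge\ \sum_i\langle\Psi|\log(V_i+2a)|\Psi\rangle-\langle\Psi|\log F|\Psi\rangle+\log p .$$
Here $p\ge\varepsilon$. Since $\Psi=p^{-1/2}F^{1/2}\psi_N$, its weight on $\{G_k\le2b\}$ is at most $(a+2b)/p\le3b/\nu$. Lemma 5.3 now gives
$$\sum_i\log(s_i+2a)\ge\log\varepsilon-O\big(kb\log(1/b)/\nu\big).$$
By concavity of $\log$, we get $\bar s\ge\varepsilon^{1/k}-O(b\log(1/b)/\nu)$. A sufficiently small inverse polynomial $b$, and sufficiently accurate implementations, make the total loss at most $\eta$.

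For the last assertion, suppose $\varepsilon\ge\delta^k+\nu$ infinitely often, for an inverse polynomial $\nu$. Then $\varepsilon^{1/k}\ge\delta+\nu/k$ infinitely often. Taking $\eta=\nu/(2k)$ contradicts the soundness of $\pi$. ∎

## 6 Parallel repetition with a threshold

Let $\gamma k\in[k]$, and let $\pi^{k,\gamma}$ accept when at least $\gamma k$ copies accept.

**Theorem 6.1.** *Let $\pi$ have soundness error $\delta\le\gamma$. Then $\pi^{k,\gamma}$ has soundness error $e^{-k\,\mathrm{KL}(\gamma\|\delta)}$ in each of the following cases:*

*(a) $\pi$ is write-only and all its rounds are public;*

*(b) $\pi$ is a 3-message quantum protocol, and soundness is against non-uniform adversaries with quantum advice.*

Write $B(q,s)=e^{-k\,\mathrm{KL}(q\|s)}$, and let $H$ be binary entropy. We need two continuity estimates.

First, $B(\gamma,s)$ is a binomial point probability times a factor $e^{kH(\gamma)}/\binom k{\gamma k}\le k+1$. That probability is $k$-Lipschitz in $s$, so
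$$|B(\gamma,s)-B(\gamma,s')|\le k(k+1)|s-s'| . \tag{6}$$
Second, for $\xi\le s\le\gamma-\xi$,
$$\mathrm{KL}(\gamma\|s)-\mathrm{KL}(\gamma-\xi\|s)=H(\gamma-\xi)-H(\gamma)+\xi\log\tfrac{1-s}s\le2H(\xi). \tag{7}$$

Suppose, for a contradiction, that $\varepsilon\ge B(\gamma,\delta)+\nu$ infinitely often. Choose an inverse polynomial $\xi$ small enough in terms of $\nu$ and $k$, and put $\delta'=\delta+\xi$. By (6) and $B(\gamma,\gamma)=1$, we may assume $\delta'\le\gamma-\xi$.

*Proof of (a).* Apply Corollary 4.3 with
$$\varphi(w)=a+(1-a)\,\mathbf 1\big[\textstyle\sum_iw_i\ge\gamma k\big],\qquad a=\xi\nu .$$
Then $p\ge\varepsilon$, and $Q$ gives probability at most $a/p\le\xi$ to missing the threshold. So the average $\bar q$ of the $q_i$ is at least $\gamma-\xi$.

Running $\mathsf{Embed}_i$ for uniform $i$, with $\eta=\xi/2$, shows that the average $\bar s$ of the $s_i$ is at most $\delta'$ for large $n$. By convexity and monotonicity of $\mathrm{KL}$,
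$$\log(1/\varepsilon)\ge k\,\mathrm{KL}(\bar q\|\bar s)\ge k\,\mathrm{KL}(\gamma-\xi\|\delta').$$
Now (6) and (7) give
$$\varepsilon\le e^{2kH(\xi)}\big(B(\gamma,\delta)+k(k+1)\xi\big)<B(\gamma,\delta)+\nu,$$
a contradiction. ∎

*Proof of (b).* The case $\gamma=1$ is Theorem 5.1, so assume $\gamma<1$. We use the notation of Section 5 and set
$$\lambda=\frac{\gamma(1-\delta')}{\delta'(1-\gamma)}>1,\qquad c=1+(\lambda-1)\delta',\qquad M=k/\xi .$$
Then $\lambda^{-\gamma k}c^k=B(\gamma,\delta')$.

The usual exponential weights are too large to implement, so we truncate them. Define
$$Z_i=\lambda^{w_1+\dots+w_i}c^{-i},\qquad y_i=Z_i\,\mathbf 1[Z_1,\dots,Z_i\le M],\qquad z_i=y_{i-1}\lambda^{w_i}/c,$$
with $y_0=1$. Note that $y_i\le z_i$. Regard these as functions of the commuting projectors $\Pi_1,\dots,\Pi_i$.

We claim that, for all large $n$ and all $i$,
$$(UC_1\cdots C_i)^\dagger\,z_i\,(UC_1\cdots C_i)\preceq1. \tag{8}$$
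Assume (8) for smaller indices. Then $K=y_{i-1}^{1/2}UC_1\cdots C_{i-1}$ is a contraction. It is efficient because $y_{i-1}\le M$, and it acts trivially on $\mathsf W^i$.

An adversary against $\pi$ can take any unit vector $u\in\mathcal B_i$ as advice, send $\mathsf M_1^i$, apply $K$ to within error $\xi/10$, and answer. Its size is bounded by one polynomial for all $i$ and $u$. Soundness therefore gives $\|\Pi_iKC_iu\|^2\le\delta'$ for large $n$, uniformly in $i$ and $u$. The expectation in $u$ of the left side of (8) is
$$\frac{\|KC_iu\|^2+(\lambda-1)\|\Pi_iKC_iu\|^2}{c}\le1 .$$
This proves the claim.

In the actual execution, (8) gives $\mathbb E\,z_i\le1$ for each $i$. If the sequence $Z$ first exceeds $M$ at index $i$, then $z_i>M$. So it exceeds $M$ somewhere with probability at most $k/M=\xi$. If it never does and the threshold is met, then $z_k\ge1/B(\gamma,\delta')$. Markov's inequality gives $\varepsilon\le B(\gamma,\delta')+\xi$, which by (6) is a contradiction. ∎

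## 7 Parallel repetition for write-only verifiers

**Theorem 7.1.** *Let $\pi$ be write-only with soundness error $\delta$. Then:*

*(a) $\pi^{\otimes k}$ has soundness error $\big(\frac{1+\sqrt\delta}2\big)^{k/2}\le e^{-(1-\delta)k/8}$;*

*(b) for $\gamma\ge\delta$, $\pi^{k,\gamma}$ has soundness error $3e^{-k(\gamma-\delta)^2/12}$.*

*Proof.* Both statements are trivial for $k=1$, so let $k\ge2$. Have the adversary relabel the copies by a uniformly random permutation. This preserves $\varepsilon$ and makes the verdict distribution $P$ exchangeable.

Assume $\varepsilon\ge\nu$ for an inverse polynomial $\nu$. Let $\xi$ be an arbitrary inverse polynomial and put $a=\xi\nu/3$. In both parts we weight by the verdicts of some copies and embed the external verifier in one of the others.

**(a)** Let $p_m=P(w_1=\dots=w_m=1)$, so that $p_m\ge\varepsilon$, and let $h=\lceil k/2\rceil$. The reduction picks $m\in\{0,\dots,h-1\}$ and $i\in\{m+1,\dots,k\}$ uniformly. It applies Corollary 4.3 with $\varphi=a+(1-a)w_1\cdots w_m$. Let $\bar q$ and $\bar s$ be the averages of $q_i$ and $s_i$ over these choices.

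By exchangeability,
$$q_i\ge\frac{p_{m+1}}{p_m+a}\ge\frac{p_{m+1}}{p_m}-\xi .$$
The arithmetic-geometric mean inequality gives $\bar q\ge p_h^{1/h}-\xi\ge\varepsilon^{2/k}-\xi$. Since $k-m\ge k/2$, Corollary 4.3 and convexity give
$$\mathrm{KL}(\bar q\|\bar s)\le\tfrac2k\log(1/\varepsilon).$$

We may assume $\varepsilon^{2/k}\ge\xi$. Choose angles in $[0,\pi/2]$ with
$$\cos^2\theta=\varepsilon^{2/k}-\xi,\qquad \cos^2\theta_q=\bar q,\qquad \cos^2\theta_s=\bar s .$$
Then $\theta_q\le\theta$, and
$$\cos(\theta_q-\theta_s)\ge e^{-\mathrm{KL}(\bar q\|\bar s)/2}\ge\varepsilon^{1/k}\ge\cos\theta .$$
Hence $\theta_s\le2\theta$, which means $\sqrt{\bar s}\ge2(\varepsilon^{2/k}-\xi)-1$. Soundness gives $\bar s\le\delta+\xi$ for large $n$. Therefore
$$\varepsilon\le\Big(\frac{1+\sqrt\delta}2\Big)^{k/2}+O(k\sqrt\xi).$$
Since $\xi$ was arbitrary, (a) follows.

**(b)** Split $[k]$ into two sets of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Write $\bar w_S$ for the average verdict on a set $S$. If the threshold is met, it is met on one of the two sets. By sampling executions, the reduction finds, except with probability $\xi$, one of them, $S$, with $P(\bar w_S\ge\gamma)\ge\varepsilon/3$. Call the other set $S'$.

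The reduction applies Corollary 4.3 with $\varphi=a+(1-a)\mathbf 1[\bar w_S\ge\gamma]$ and a uniform $i\in S'$. Put $L=\log(3/\varepsilon)$. Then $\mathbb E_Q\bar w_S\ge\gamma-\xi$. The relative entropy of $Q$ with respect to $P$ is at most $\log(1/p)\le L$.

Let $X=\bar w_S-\bar w_{S'}$. With $\bar w$ the overall average,
$$X=\frac k{|S'|}(\bar w_S-\bar w)=-\frac k{|S|}(\bar w_{S'}-\bar w).$$
Given $\bar w$, each set is a sample without replacement. Hoeffding's bound [Hoe63] states that the centered mean of such a sample of $j$ bits has moment generating function at most $e^{\lambda^2/(8j)}$. Using the better of the two expressions for $X$,
$$\log\mathbb E_Pe^{\lambda X}\le\frac{\lambda^2k^2}{8\,|S|\,|S'|\max(|S|,|S'|)}\le\frac{9\lambda^2}{8k}.$$
The Gibbs variational inequality gives $\mathbb E_QX\le L/\lambda+9\lambda/(8k)$ for every $\lambda>0$. Optimizing yields $\mathbb E_QX\le\sqrt{9L/(2k)}$.

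Let $\bar q$ and $\bar s$ be the averages over $S'$. We have shown $\bar q\ge\gamma-\xi-\sqrt{9L/(2k)}$. Since $|S'|\ge k/3$, Corollary 4.3 and Pinsker's inequality give $\bar q-\bar s\le\sqrt{3L/(2k)}$. As $(\sqrt{9/2}+\sqrt{3/2})^2<12$,
$$\bar s\ge\gamma-\xi-\sqrt{12L/k}.$$
The reduction thus succeeds with probability at least $\gamma-\sqrt{12L/k}-O(\xi)$. Soundness bounds this by $\delta+\xi$ for large $n$. Rearranging gives
$$\varepsilon\le3e^{-k(\gamma-\delta)^2/12}+O(k\xi),$$
and (b) follows. ∎

## 8 Application

Threshold repetition reduces both errors of an argument system at once, with no change to its message pattern.

**Corollary 8.1.** *Let a write-only quantum argument have completeness $c$ and soundness error $\delta$, both efficiently computable, with $c-\delta\ge1/\mathrm{poly}(n)$. Repeat it $k=\lceil n/(c-\delta)^2\rceil$ times in parallel, and accept when at least $k(c+\delta)/2$ copies accept. The result has the same number of rounds, and both of its errors are negligible.*

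*Proof.* The honest prover plays the copies independently, with a separate copy of its witness for each. By Hoeffding's inequality it fails with probability at most $e^{-n/2}$. By Theorem 7.1(b), the soundness error is at most $3e^{-n/48}$. ∎

For classical public-coin arguments with $m$ messages, this saves a factor of order $m^2$ in the number of repetitions compared with [HK25]. For general quantum arguments, the route through round compression in [BQSY24] changes the protocol and loses a factor of order $m^4$ in the soundness gap. Write-only verifiers need neither the change nor the loss.

## References

- [BHKS26] Z. Brakerski, A. Huang, Y. T. Kalai, N. Spooner. Tight post-quantum parallel repetition for private-coin arguments. arXiv:2609.38941.
- [BIN97] M. Bellare, R. Impagliazzo, M. Naor. Does parallel repetition lower the error in computationally sound protocols? FOCS 1997.
- [BQSY24] J. Bostanci, L. Qian, N. Spooner, H. Yuen. An efficient quantum parallel repetition theorem and applications. STOC 2024. arXiv:2311.10681.
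- [CHS05] R. Canetti, S. Halevi, M. Steiner. Hardness amplification of weakly verifiable puzzles. TCC 2005.
- [CL10] K.-M. Chung, F.-H. Liu. Parallel repetition theorems for interactive arguments. TCC 2010.
- [CP15] K.-M. Chung, R. Pass. Tight parallel repetition theorems for public-coin arguments using KL-divergence. TCC 2015.
- [GSLW19] A. Gilyén, Y. Su, G. H. Low, N. Wiebe. Quantum singular value transformation and beyond. STOC 2019. Full version arXiv:1806.01838.
- [HK25] A. Huang, Y. T. Kalai. Parallel repetition for post-quantum arguments. arXiv:2506.02277.
- [Hoe63] W. Hoeffding. Probability inequalities for sums of bounded random variables. J. Amer. Statist. Assoc., 1963.
- [HP03] F. Hansen, G. K. Pedersen. Jensen's operator inequality. Bull. London Math. Soc., 2003.
- [HPWP10] J. Håstad, R. Pass, D. Wikström, K. Pietrzak. An efficient parallel repetition theorem. TCC 2010.
- [Jai26] R. Jain. Parallel repetition for entangled games via conditional relative entropy. arXiv:2610.21410.
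- [JRSWW18] M. Junge, R. Renner, D. Sutter, M. M. Wilde, A. Winter. Universal recovery maps and approximate sufficiency of quantum relative entropy. arXiv:1509.07127.
- [LMS22] A. Lombardi, F. Ma, N. Spooner. Post-quantum zero knowledge, revisited. FOCS 2022.
- [MW12] A. Molina, J. Watrous. Hedging bets with correlated quantum strategies. Proc. R. Soc. A, 2012.
- [SBT17] D. Sutter, M. Berta, M. Tomamichel. Multivariate trace inequalities. arXiv:1604.03023.
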